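\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\trace}{\operatorname{tr}}

\begin{document}

\title{Screening without an Entropy Crisis in Compact Polyampholytes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact polyampholytes (PAs) have been predicted to freeze as in the
Random Energy Model (REM), on the assumption that their quenched charges
are screened like free ions. We prove this assumption for a maximally
compact lattice chain, the fully packed trail. At weak coupling its
quenched free energy obeys the Debye--H\"uckel law with the exact
coefficient, which fixes the cubic tail of the density of states. We also
prove that the predicted entropy crisis does not occur. For trails and
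for ordinary Hamiltonian walks, every conformation has exponentially
small weight at every positive temperature.
\end{abstract}

\maketitle

A random heteropolymer is said to freeze when a few of its exponentially
many conformations take over the equilibrium. This is the entropy crisis
of the Random Energy Model (REM) \cite{Derrida}, on which much of the
theory of protein folding rests. Pande, Grosberg, Joerg, Kardar and Tanaka
\cite{PGJKT} argued that it also occurs in compact polyampholytes (PAs),
despite the long range of the Coulomb force. If $N$ charges $\pm e$ in a
globule of size $R$ are screened as in a plasma, then out of $\M$
conformations about $\rho_T\sim\M\exp[-c(e^2N/TR)^{3/2}]$ are relevant at
temperature $T$. This number reaches one at an $N$-independent temperature
$T_f$. They left $c$ undetermined, and left open whether the bonds permit
such screening. Debye--H\"uckel theory has been justified rigorously for
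free ions \cite{Kennedy}. For PAs it has been applied within scaling,
random phase and replica approximations \cite{HJ,WJJ,AS}, while rigorous
work on quenched charges has concentrated on contact interactions
\cite{Poisat}. Here we treat both screening and freezing without
approximation.

We place $N=L^3$ monomers on the cube $\Lambda=\{1,\dots,L\}^3$, one per
site, with $L$ odd. Monomer $i$ occupies the site $\gamma_i$, and the
charges $s_i=\pm1$ are independent, unbiased and quenched. With $e=1$,
\begin{equation}
\Ham(\gamma,s)=\sum_{i<j}\frac{s_is_j}{|\gamma_i-\gamma_j|},\qquad
Z=\sum_\gamma e^{-\beta\Ham},\qquad \Phi=\ln\frac{Z}{\M}.
\label{eq:H}
\end{equation}
Here $\beta=1/T$, and $\kappa=\sqrt{4\pi\beta}$ is the inverse Debye
length. We consider two bond rules. \emph{Walks} are the nearest neighbor
Hamiltonian paths simulated in Ref.~\cite{PGJKT}. To define \emph{trails},
partition $\Lambda$ into blocks in two ways, using the intervals
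$\{1,2\},\{3,4\},\dots,\{L\}$ or the intervals
$\{1\},\{2,3\},\dots,\{L-1,L\}$ along all three axes. A trail runs from
$(1,1,1)$ to $(L,L,L)$, and its bonds lie alternately in a block of the
first and of the second partition. Bonds thus have length at most
$\sqrt3$. We call the blocks \emph{nodes}, and regard each site as an edge
joining its two nodes. The resulting graph is a piece of the bcc lattice,
and our conformations are its Eulerian trails. Two corner nodes have
degree 1, and the others have degree 2, 4 or 8. Nearest neighbor sites
always share a node.

Below, $C$ denotes positive constants that may change from line to line.
A property is \emph{typical} if it fails for at most a fraction
$C\exp(-N^{1/10}/C)$ of the sequences. Our first result is that
\emph{for trails, with $\kappa$ small and $L\ge\kappa^{-40}$, typical
sequences satisfy}
\begin{equation}
\Phi=\frac{N\kappa^3}{12\pi}\left[1+O(\kappa^{1/250})\right].
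\label{eq:DH}
\end{equation}
This proves the screening assumption and gives $c=\sqrt\pi/3$ for $R=L$.
Our second result is that \emph{for both walks and trails, typical
sequences satisfy}
\begin{equation}
\max_\gamma\frac{e^{-\beta\Ham}}{Z}\le
\exp\left[-Ne^{-C(1+\beta)}\right]
\qquad\textit{for all }\beta>0.
\label{eq:nofreeze}
\end{equation}
We examine the statistical dependence between conformations first, then
the density of states, and finally freezing.

The dependence that matters is how well the beginning of a chain predicts
its continuation. Call any bijection $\gamma$ from $\{1,\dots,N\}$ to
$\Lambda$ an \emph{ordering}, and let $\mu$ be a probability law on
orderings. Divide the labels into consecutive \emph{windows} of length
$\tau$, the last possibly shorter. Let $t(i)$ be the number of labels
preceding the window of $i$. With $\lambda=\ln(1/\kappa)$ and
$r=2\lambda/\kappa$, define the predictability
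\begin{equation}
q=\frac1N\sum_i\E\max_b\,\mu(\gamma_i\in b\mid\gamma_{\le t(i)}),
\label{eq:q}
\end{equation}
where $b$ runs over balls of radius $r$.

We bound $q$ for trails that are cut in a few places, and mend the cuts
later. Declare $g$ nodes \emph{free}, including the two of degree 1, and
let $F$ be the set of sites in free nodes. A \emph{wiring} is a pairing of
the edges at each remaining node that creates no closed loop. It splits
the graph into \emph{strands} ending at free nodes. Their number is at
most $4g$ and does not depend on the wiring. Choose a wiring uniformly,
and give the strand ends independent uniform marks in $[0,1]$. List the
strands in the order of their smaller marks, reading each from the end
with that mark. This defines a law $\mu$ on orderings. We claim that for
small $\kappa$,
\begin{equation}
q\le\kappa^{1/24}\qquad\text{if}\quad
g=\lceil\kappa^{-4}\rceil,\quad\tau=\lceil\kappa^{-5/2}\rceil,\quad
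L\ge\kappa^{-20}.
\label{eq:unpred}
\end{equation}

The proof starts from a bound on the event $x\leftrightarrow y$ that two
edges lie on one strand. For any weights $h_x\ge0$,
\begin{equation}
\sum_{x,y}h_xh_y\Prob(x\leftrightarrow y)\le
C\sup_\phi\frac{(h\cdot\phi)^2}{\Dir(\phi)},\qquad
\Dir(\phi)=\sum_{v\ \mathrm{not\ free}}\ \sum_{x,y\in v}(\phi_x-\phi_y)^2
+\sum_{x\in F}\phi_x^2 .
\label{eq:two}
\end{equation}
This holds for the uniform wiring of any multigraph with degrees at most
8. It is an analog of Chan's Green function bound for rotor walks
\cite{Chan}, and we derive it directly. Orient each strand by a fair coin,
and condition on the directions of all edges. The wiring is then uniform
among those pairing incoming with outgoing edges. Set $\Pi_{xy}=1/d_v$ if
$x$ enters and $y$ leaves a nonfree node $v$ of degree $2d_v$, and
$\Pi_{xy}=0$ otherwise. Every edge leads to a free node, so
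$G=(1-\Pi)^{-1}$ exists.

Cut $x$ into an initial half $x^-$ and a final half $x^+$, each with a new
free end. In a uniform oriented wiring of the cut graph, let $f(y)$ be the
probability that $y$ is on the strand of $x^+$. Fix the pairings
everywhere except at $v$. The admissible pairings at $v$ are symmetric
under permutations of the paths that reach $v$ from free ends. Hence all
edges leaving $v$ are equally likely to join any one of these paths. A
strand leaves $v$ as often as it enters, so $f=\delta_{x^+}+f\Pi$ on the
cut graph. Thus $f(y)$ is the mean number of visits to $y$ by the Markov
chain $\Pi$, started at $x$, before it returns, and $f(x^-)$ is its return
probability. The wirings of the uncut graph are those in which $x^+$ does
not lead to $x^-$. Therefore $y$ follows $x$ with probability at most
$f(y)/[1-f(x^-)]=G_{xy}$, and the left side of (\ref{eq:two}) is at most
$2h\cdot\phi$ with $\phi=Gh$. The rows and columns of $\Pi$ sum to one
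except at free ends, so
\[
h\cdot\phi=\phi\cdot(1-\Pi)\phi\ge
\tfrac12\sum_{x,y}\Pi_{xy}(\phi_x-\phi_y)^2+\tfrac12\sum_{x\in F}\phi_x^2
\ge\Dir(\phi)/C .
\]
This gives $h\cdot\phi\le C(h\cdot\phi)^2/\Dir(\phi)$ and proves
(\ref{eq:two}).

Three dimensions enter through the Sobolev inequality on the cube,
$\|\phi-\bar\phi\|_6\le C\|\nabla\phi\|_2$, where $\bar\phi$ is the mean.
Comparing the averages of $\phi$ over a set $Y$ and over $F$ with
$\bar\phi$, we get
\begin{equation}
\Big(\sum_{x\in Y}\phi_x\Big)^2\le C|Y|^{5/3}
\Big(\|\nabla\phi\|_2^2+\sum_{x\in F}\phi_x^2\Big),\qquad |Y|\le|F|.
\label{eq:sob}
\end{equation}
The last bracket is at most $C\Dir(\phi)$. In (\ref{eq:two}), take $h$ to
be the indicators of overlapping cubes of side $O(r)$ and sum. We find
that each strand is sparse:
\begin{equation}
\E\,\#\{(x,y):x\leftrightarrow y,\ |x-y|\le2r\}\le CNr^2 .
\label{eq:sparse}
\end{equation}

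Each strand also touches many others. Condition on a segment $Y$ of
$w\le|F|$ consecutive sites of a strand, disjoint from $F$. This leaves a
uniform wiring of the graph in which $Y$ is contracted to one edge. Let
$\partial Y$ be the set of nearest neighbors of $Y$ outside $Y$. Given
$\phi$ on the contracted graph with $\phi_*=\min_{\partial Y}\phi>0$,
apply (\ref{eq:sob}) to the function equal to $\phi_*$ on $Y$ and to
$\min(\phi,\phi_*)$ elsewhere. This yields
$\phi_*^2\le Cw^{-1/3}\Dir(\phi)$. By the minimax theorem, some
probability vector $h$ on $\partial Y$ satisfies
$(h\cdot\phi)^2\le Cw^{-1/3}\Dir(\phi)$ for all $\phi$. If $z$ strands
meet $Y\cup\partial Y$, then $1/z\le\sum_{x\leftrightarrow y}h_xh_y$ by
Cauchy--Schwarz. Hence
\begin{equation}
\E[\,1/z\mid Y\,]\le Cw^{-1/3}.
\label{eq:touch}
\end{equation}

We now use reconnections, the standard transformations of Eulerian trails
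\cite{Kotzig}. Suppose $\gamma_j$ and $\gamma_{j+1}$ are paired at a node
where a strand listed later has a pair $x,x'$. A \emph{move at time $j$}
replaces these two pairs by $\gamma_j,x$ and $\gamma_{j+1},x'$. It creates
no loop and preserves $\gamma_{\le j}$, and its inverse is a move at time
$j$. Let $b_i$ be the maximizing ball in (\ref{eq:q}), and write
$t=t(i)$. For numbers $u$ and $J$ chosen below, let $A_i$ be the event
that
\begin{enumerate}
\item[(a)] $\gamma_i\in b_i$;
\item[(b)] $\gamma_{t+1},\dots,\gamma_i$ lie on one strand;
\item[(c)] from $\gamma_i$ onward, this strand has at most $u$ sites in
$b_i$;
\item[(d)] there are at least $J$ moves at times $t<j<i$.
\end{enumerate}
Condition (b) fails for at most $Cg\tau$ labels. By (\ref{eq:sparse}), the
mean number of labels satisfying (a) but not (c) is at most $CNr^2/u$.

For (d), call a run of $w$ consecutive labels \emph{blocked} if there is
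no move at the $w+1$ times adjacent to them. At most $Cgw$ runs meet $F$.
Any other run is a segment $Y$, and is blocked only if its strand is
listed last among the $z$ strands above. Given the wiring, this has
probability $1/z$. Summing (\ref{eq:touch}) over starting sites and
directions bounds the mean number of blocked runs by $C(Nw^{-1/3}+gw)$.
If $i-t>2J(w+1)$, place $2J$ runs with disjoint sets of times just before
$i$. Failure of (d) requires half of them to be blocked. Markov's
inequality therefore gives
\begin{equation}
q\le\frac1N\sum_i\Prob(A_i)+
C\left[\frac{r^2}{u}+w^{-1/3}+\frac{Jw}{\tau}+\frac{g(\tau+w)}{N}\right].
\label{eq:qbound}
\end{equation}

Let $n_i$ count the moves at times $t<j<i$ that lead from a given wiring
\emph{into} $A_i$. Moves are reversible, so $J\,\Prob(A_i)\le\E n_i$. Each
counted move selects another strand, a direction on it, and a
\emph{landing site} in $b_i$, namely the new position of monomer $i$. A
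directed strand carries at most $u$ landing sites, by (c) applied to the
first of them. By Cauchy--Schwarz,
\[
n_i^2\le n_i^{\ne}+2u\,n_i^{=} .
\]
Here $n_i^{\ne}$ counts ordered pairs of these moves with different
strands, and $n_i^{=}$ counts those with the same direction and landing
site. Pairs with equal times number at most $C\tau$, so consider times
$j<j'$.

For different strands, perform the later move. At the earlier node make
the \emph{opposite} reconnection, pairing $x$ with $\gamma_{j+1}$ and $x'$
with $\gamma_j$. Three distinct strands are involved, so no loop forms.
The two landing sites, at most $2r$ apart, are now the ends of a segment
of $2(i-j)$ sites whose midpoint is the earlier node. Given the marks, the
new wiring, the landing sites and $j'-j$, we recover both nodes. We then
recover the old wiring, the moves and $i$ in a bounded number of ways.
Hence (\ref{eq:sparse}) gives $\sum_i\E n_i^{\ne}\le C\tau Nr^2$.

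For the same direction and landing site, the other strand travels from the
earlier node to the later one in exactly $j'-j$ sites. Make only the
opposite reconnection at the earlier node. One strand now passes twice
through the later node, with the earlier node midway between the two
passages. A wiring has at most $CN$ such pairs of passages. With $i-j$,
such a pair determines the old data in a bounded number of ways, so
$\sum_i\E n_i^{=}\le C\tau N$.

It follows that $N^{-1}\sum_i\Prob(A_i)\le C\sqrt{\tau(r^2+u)}/J$. Put
$\xi=(r^2/\tau)^{1/11}$, and take $u=\tau\xi^{10}$,
$J=\lceil\tau\xi^4\rceil$ and $w=\lceil\xi^{-3}\rceil$. Then
(\ref{eq:qbound}) gives $q\le C\xi\le C\lambda\kappa^{1/22}$, which proves
(\ref{eq:unpred}).

With the geometry under control, we turn to the density of states, and
compare its annealed and quenched forms. Let $V$ be the matrix with
entries $1/|x-y|$ off the diagonal and 2 on it. If $\sigma_x$ is the
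charge at site $x$, then $\Ham=\frac12\sigma\cdot V\sigma-N$. This matrix
describes uniformly charged spherical shells of radius $\frac12$. It is
therefore positive, and its Fourier symbol is at most $4\pi/k^2+C$ in the
Brillouin zone. We shall twice use Berezin's inequality \cite{Berezin}: if
$O$ is an operator with symbol $\hat O(\mathbf k)$, compressed to a space
of functions supported in a volume $N$, and $\psi\ge0$ is convex, then
\begin{equation}
\trace\psi(O)\le N\int\frac{d^3k}{(2\pi)^3}\,\psi(\hat O(\mathbf k)).
\label{eq:ber}
\end{equation}
(Apply Jensen's inequality to each eigenfunction and Bessel's inequality
to their sum.) We also use the Gibbs principle,
$\ln\int e^{-\beta\Ham}d\mu=\max_\nu[-\beta\nu(\Ham)-S(\nu|\mu)]$, where
$S$ is the relative entropy.

For any ensemble of orderings, the annealed average gives
\begin{equation}
\E\Phi\le\ln\E e^{-\beta\Ham}\le\frac{N\kappa^3}{12\pi}(1+C\kappa).
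\label{eq:ann}
\end{equation}
The first step is Jensen's inequality. For the second, number the sites
and take any law $\nu$ of $\sigma$. Write $\sigma_j=m_j+\eta_j$, where
$m_j$ is the conditional mean given $\sigma_{<j}$. The relative entropy is
at least $\frac12\nu(|m|^2)$ by Pinsker's inequality. The $\eta_j$ are
orthogonal, with $\nu(\eta_j^2)=1-\nu(m_j^2)$, and $m_i$ is orthogonal to
$\eta_j$ for $i\le j$. Put $\theta=1-2\beta$. Projecting onto the $\eta_j$
gives
\[
\nu(\beta\,\sigma\cdot V\sigma+\theta|m|^2)\ge
\sum_j\nu(\eta_j^2)(d_j-\theta),
\]
where $d_j$ is the minimum of $v\cdot(\theta+\beta V)v$ over vectors with
$v_j=1$ and $v_{<j}=0$. The $d_j$ are successive Schur complements, so
$\prod_jd_j=\det(\theta+\beta V)$. Since $0\le d_j-\theta\le2\beta$,
\[
\nu(\beta\,\sigma\cdot V\sigma+|m|^2)\ge\sum_j(d_j-\theta)\ge
\theta\ln\det(1+\beta V/\theta).
\]
Thus $\ln\E e^{-\beta\Ham}\le\frac\theta2\trace\psi(\beta V/\theta)$, with
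$\psi(x)=x-\ln(1+x)$. Equation (\ref{eq:ann}) follows from
(\ref{eq:ber}), from $\psi(x+y)\le\psi(x)+xy+y^2/2$, and from
$\int\psi(\kappa^2/k^2)\,d^3k/(2\pi)^3=\kappa^3/6\pi$.

Can a quenched sequence reach this bound? It can whenever the chain is
unpredictable. \emph{Fix $0<a<1/2$, and let $\mu$ be any law on orderings
with $\kappa^{-2}\le L\le\kappa^{-1/a}$. If $q\le\kappa^a$ for some
$\tau\le\kappa^{a-3}$, then for small $\kappa$}
\begin{equation}
\E\ln\int e^{-\beta\Ham}d\mu\ge
\frac{N\kappa^3}{12\pi}\left(1-\kappa^{a/10}\right).
\label{eq:crit}
\end{equation}
To prove this we lay the chain down window by window, biasing each window
slightly so that it screens the charges already placed. The construction
is a discrete relative of the stochastic control formula for free energies
\cite{BD}, arranged so that the law of the sequence is unchanged. Put
$\epsilon=\kappa^{a/3}$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for
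operator and Hilbert--Schmidt norms, and call a quantity
\emph{negligible} if it is smaller than every power of $\kappa$. All
variables below are bounded by powers of $1/\kappa$, so events of
negligible probability can be dropped.

The charge covariance we aim for is $\Sigma=1-(1-\epsilon)B$. Here
$B_{xy}$ is the average of $\beta e^{-\kappa|x'-y'|}/|x'-y'|$ over $x'$
and $y'$ in the unit cubes centered at $x$ and $y$. This is a compression
of the operator with symbol $\kappa^2/(k^2+\kappa^2)$, so
$\epsilon\le\Sigma\le1$. Direct estimates give
\begin{equation}
0\le B_{xy}\le\frac{C\kappa^2e^{-\kappa|x-y|}}{1+|x-y|},\qquad
(B^2)_{xy}\le C\kappa^3e^{-\kappa|x-y|/2}.
\label{eq:B}
\end{equation}
Given $\gamma$, index sites by their labels and factor $\Sigma=UU^T$,
with $U$ block lower triangular with respect to the windows. Write
$U=U_0+K$, where the block diagonal part $U_0$ is chosen symmetric and
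positive. Then $\|U\|\le1$ and $\|U_0\|\le1$.

Let $t=t(i)$ and $P=\{\gamma_1,\dots,\gamma_t\}$. Row $i$ of $K$ is
$k_t(\gamma_i)$, where
\[
k_t(x)=\Sigma_{xP}(U_{PP}^T)^{-1},\qquad x\notin P,
\]
depends only on $x$ and $\gamma_{\le t}$. For a probability vector $p$
supported outside $P$, the bound $\Sigma_{PP}\ge\epsilon$ gives
$|\sum_xp_xk_t(x)|^2\le p\cdot B^2p/\epsilon$. Let
$p_{ix}=\mu(\gamma_i=x\mid\gamma_{\le t})$, and let $\bar K$ have rows
$\sum_xp_{ix}k_t(x)$. This is the predictable part of $K$. By
(\ref{eq:B}),
\begin{equation}
|k_t(x)|^2\le C\kappa^3/\epsilon,\qquad
\E\|\bar K\|_2^2\le CN\kappa^3(q+\kappa)/\epsilon\le CN\kappa^3\epsilon^2.
\label{eq:K}
\end{equation}

To control long wavelengths we also need $\|\bar K\|$. The rows of
$(p_{ix})$ sum to one. Each window contributes at most one to a column
sum, and the conditional mean of all later contributions is at most one.
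By Markov's inequality and iteration, a column sum exceeds $3j$ with
probability at most $2^{-j}$. The Schur test then gives
$\|p\|\le C\lambda$ outside a negligible event. Now $\bar K$ is the
strictly block lower triangular part of $pK$. Dyadic subdivision writes
this part as a sum of at most $\lceil\log_2N\rceil$ direct sums of
submatrices. Hence $\|\bar K\|\le C\lambda^2$ outside the same event.

Set $W=K-\bar K$, and let $\chi$ clip a real number to
$[-\frac12,\frac12]$. For the successive windows $I=(t,t+\tau]$ define
\begin{equation}
m_I=(W\eta)_I,\qquad
y_I=\chi(m_I\cdot s_I)-\langle\chi(m_I\cdot s_I)\rangle_t,\qquad
\tilde m_I=\overline{y_Is_I},\qquad \eta_I=s_I-\tilde m_I .
\label{eq:trial}
\end{equation}
The vector $m_I$ involves only earlier windows of $\eta$. The bracket
averages over continuations of $\gamma_{\le t}$ under $\mu$ at fixed $s$,
and the bar averages uniformly over $s_I$. Let $\Q$ be the joint law of
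$(\gamma,s)$ with density $\prod_I(1+y_I)$ relative to independent
$\gamma$ and $s$. We have $|y_I|\le1$ and $\langle y_I\rangle_t=0$, so
under $\Q$ the sequence is \emph{exactly} uniform. The conditional law of
$\gamma$ given $s$ is therefore a trial state for the quenched problem:
\begin{equation}
\E\ln\int e^{-\beta\Ham}d\mu\ge-\beta\,\Q(\Ham)-\mathcal S,\qquad
\mathcal S=\sum_I\Q\big(\,\overline{(1+y_I)\ln(1+y_I)}\,\big).
\label{eq:var}
\end{equation}

Since $y_I$ is odd in $s_I$, the marginal of $\gamma$ is still $\mu$.
Given $\gamma$ and $s_{\le t}$, the vector $s_I$ has density at most 2,
mean $\tilde m_I$ and second moment matrix 1. Given $\gamma$, the $\eta_I$
are thus uniformly sub-Gaussian martingale differences. Their covariance
is $1-D$, where $0\le D\le1$ is block diagonal with blocks
$\Q(\tilde m_I\tilde m_I^T|\gamma)$. By (\ref{eq:K}), outside a negligible
event $|k_t(x)\cdot\eta|^2\le\lambda^2\kappa^3/\epsilon$ for all $t$ and
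$x$. In that case $|m_I|\le2\lambda\epsilon$ for \emph{every} continuation
of $\gamma_{\le t}$, and Hoeffding's inequality makes the clipping
negligible. Because $\langle m_I\rangle_t=0$, we may replace $y_I$ by
$m_I\cdot s_I$, and $\tilde m$ by $m$, in every fixed moment.

The even part of $(1+y)\ln(1+y)$ is at most $y^2/2+y^4$. Up to negligible
terms, therefore,
$\mathcal S\le\frac12(1+C\lambda^2\epsilon^2)\,\E\|W\|_2^2$. Since
$\trace U_0^2\ge N+\ln\det U_0^2=N+\ln\det\Sigma$, Eq.~(\ref{eq:ber})
gives
\[
\|K\|_2^2\le\trace(\Sigma-1-\ln\Sigma)\le
N\int\frac{d^3k}{(2\pi)^3}\left[\ln\Big(1+\frac{\kappa^2}{k^2}\Big)
-\frac{\kappa^2}{k^2+\kappa^2}\right]=\frac{N\kappa^3}{12\pi}.
\]
Together with (\ref{eq:K}), this bounds the entropy cost by
\begin{equation}
\mathcal S\le\frac{N\kappa^3}{24\pi}(1+C\epsilon).
\label{eq:cost}
\end{equation}

Up to negligible terms, the charge covariance given $\gamma$ is
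$(1+W)(1-D)(1+W)^T\equiv\Sigma+X$, where $1+W=U+(1-U_0)-\bar K$. The
blocks of $1-U_0^2$ are $(1-\epsilon)B_{II}+(KK^T)_{II}$. A window
occupies at most $\tau$ sites, so (\ref{eq:B}) gives
$\|B_{II}\|_2^2\le C\kappa^4\tau^{4/3}$. The positive matrices
$(KK^T)_{II}$ and $D_{II}$ have trace at most $C\tau\kappa^3/\epsilon$.
Using $\tau\kappa^3\le\epsilon^3$ and $\|1-U_0\|_2\le\|1-U_0^2\|_2$, we
obtain $\|1-U_0\|_2^2+\|D\|_2^2\le CN\kappa^3\epsilon$. Consequently
$\|X\|\le\lambda^C$ outside a negligible event, and
$\E\|X\|_2\le\lambda^C(N\kappa^3\epsilon)^{1/2}$.

For $\zeta=\kappa\epsilon^{1/3}$, split $V-2$ into the kernel
$(1-e^{-\zeta|x-y|})/|x-y|$ and a remainder. The kernel is positive
definite with trace $N\zeta$, and the remainder has Hilbert--Schmidt norm
at most $C\sqrt{N/\zeta}$. Hence $X$ contributes at most
$\lambda^CN\kappa^3\epsilon^{1/3}$ to $\beta\,\Q(\Ham)$. The contribution
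of $\Sigma$ is
\begin{equation}
-\frac{(1-\epsilon)\beta}{2}\sum_{x\ne y}\frac{B_{xy}}{|x-y|}
=-\frac{N\beta^2}{2}\,\frac{4\pi}{\kappa}\,[1+O(\epsilon)]
=-\frac{N\kappa^3}{8\pi}\,[1+O(\epsilon)],
\label{eq:gain}
\end{equation}
the relative lattice and boundary errors being
$O(\kappa\lambda+1/\kappa L)$. Since $\frac18-\frac1{24}=\frac1{12}$,
inserting (\ref{eq:cost}) and (\ref{eq:gain}) in (\ref{eq:var}) proves
(\ref{eq:crit}).

To return to uncut chains and individual sequences we need self-averaging.
For any ensemble and any $\beta$, typical sequences satisfy
\begin{equation}
|\Phi-\E\Phi|\le C\beta N^{23/24}.
\label{eq:conc}
\end{equation}
Indeed, $\Psi^2\equiv\beta N-\Phi$ is the minimum over $\nu$ of
$\frac\beta2\nu(\sigma\cdot V\sigma)$ plus a relative entropy. Changing
$d$ charges changes $\sigma$ by a vector $v$ with
$v\cdot Vv\le Cd^{5/3}$, in every conformation. By the triangle
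inequality, $\Psi$ changes by at most $C\beta^{1/2}d^{5/6}$. All but a
fraction $Ce^{-d^2/CN}$ of sequences lie within Hamming distance $d$ of
any set containing half of them \cite{Ledoux}. Taking $d=N^{11/20}$ shows
that $\Psi$ is typically within $C\beta^{1/2}N^{11/24}$ of its median.
That median is at most $\sqrt{2\beta N}$, because $\E\Phi\ge0$ by Jensen's
inequality. With $|\Phi|\le\beta N^2$, this gives (\ref{eq:conc}).

A wiring is mended by first pairing the edges at free nodes of even degree
arbitrarily. This leaves one open path and at most $4g$ loops. The graph
is connected, so while loops remain, two components share a node, and a
reconnection there merges them. We obtain a trail after altering at most
$5g$ nodes. Each trail arises from at most $N^{Cg}$ wirings. Conversely,
every trail restricts to a wiring, and a node has at most 105 pairings.
The number of wirings thus lies between $105^{-g}\M$ and $N^{Cg}\M$.

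The ordering drawn from $\mu$ differs from its mended trail by rearranging
and reversing at most $Cg$ intervals of labels. There are at most $N^{Cg}$
such permutations $\varpi$, and
\[
\ln\int e^{-\beta\Ham}d\mu\le Cg\ln N+\max_\varpi\Phi(s\circ\varpi).
\]
Take $L=L_0$, the smallest odd integer above $\kappa^{-20}$. Then
$g\ln N\ll N^{1/10}$, so (\ref{eq:conc}) holds for all $\varpi$ at once
outside a negligible event, with error $O(N\kappa^{9/2})$. By
(\ref{eq:unpred}) and (\ref{eq:crit}) with $a=1/24$, uncut trails of this
size obey $\E\Phi\ge(N\kappa^3/12\pi)(1-C\kappa^{1/240})$.

For $L\ge\kappa^{-40}$, fill the interior of $\Lambda$ with $n$ cubes of
side $L_0$, translated by even vectors and separated by layers of
thickness one. The number of remaining sites is $N'\le CN/L_0$, and they
form a connected set. Replace each small cube by one edge joining its two
corner nodes. This preserves connectedness and the parity of all degrees,
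so the new graph has an Eulerian trail. Fixing that trail assigns an
interval of labels to each small cube, in which any conformation may be
inserted. Use the product of their Gibbs laws as a trial state. Each
factor is unchanged when all its charges are reversed, so interactions not
internal to a small cube average to zero. Hence
$\E\ln Z_L\ge n\,\E\ln Z_{L_0}$.

On the other hand, any trail restricts to a wiring of each small cube,
with its $O(L_0^2)$ surface nodes free. The count of wirings gives
$\ln\M_L\le n(\ln\M_{L_0}+CL_0^2\ln L_0)+CN'$. Passing from $L_0$ to $L$
therefore lowers $\E\Phi/N$ by at most $C\lambda\kappa^{20}$. With
(\ref{eq:ann}) and (\ref{eq:conc}), this completes the proof of
(\ref{eq:DH}).

The density of states follows. Write the leading term of (\ref{eq:DH}) as
$\frac23\sqrt\pi\,N\beta^{3/2}$, and apply it for large $N$ at $\beta$ and
$\beta(1\pm\delta)$, with $\delta=\kappa^{1/750}$. By the exponential
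Chebyshev inequality, almost all the Gibbs weight lies within a relative
distance $\delta$ of the energy $E=-N\sqrt{\pi\beta}$. The number $\rho_T$
of conformations in this range therefore satisfies
\begin{equation}
\ln\frac{\rho_T}{\M}
=-\frac{\sqrt\pi}{3}\left(\frac{N}{TL}\right)^{3/2}[1+O(\delta)]
=-\frac{|E|^3}{3\pi N^2}\,[1+O(\delta)].
\label{eq:dos}
\end{equation}

Does this decrease end in an entropy crisis? Extrapolating (\ref{eq:dos})
with $\M=e^{\omega N}$ would give $T_f=(\sqrt\pi/3\omega)^{2/3}$. However,
small rearrangements are known to work against REM \cite{HowGood}. We prove
(\ref{eq:nofreeze}) by showing that even the ground state admits
extensively many of them, in the spirit of Kesten's pattern theorem
\cite{Kesten}. We use only that the bond rule is local and that
$\M\ge e^{N/C}$. For walks this standard bound follows by joining strips
of width three, each of which can be traversed in exponentially many ways.
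For trails it follows from the BEST theorem \cite{BEST}, which gives at
least $\prod_v(d_v-1)!$ trails with a given orientation.

Divide $\Lambda$ into boxes with sides between $\ell$ and $2\ell$. The
\emph{frame} of a conformation records the directed bonds between boxes,
and the first site, last site and length of each maximal piece of chain
inside a box. A box contains $O(\ell^2)$ pieces, so there are at most
$\exp(CN\ell^{-1}\ln\ell)$ frames. A frame fixes the labels in every box,
and the boxes can then be filled independently, each in at most
$e^{C\ell^3}$ ways. Call a box \emph{flexible} if it has more than 48
fillings. Call a conformation \emph{rigid} if it has fewer than $N/\ell^4$
flexible boxes. Then
\begin{equation}
\#\{\text{rigid conformations}\}\le\exp(CN\ell^{-1}\ln\ell),
\label{eq:rigid}
\end{equation}
with $C$ independent of $\ell$.

This count first shows that the ground state energy $E_0$ is extensive.
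For a large fixed $\ell$, some conformation is not rigid. Keep its frame,
and in each box choose the filling of least internal energy, breaking ties
in a fixed order. Interactions between boxes average to zero by charge
reversal, and each fixed filling has mean energy zero. A box has at most
48 isometries. A flexible box therefore has two fillings that differ in
some distance between labeled monomers, so that their energies are
different functions of $s$. The mean of the smaller energy is negative,
uniformly over the finitely many possible cases. Thus $\E E_0\le-2e_0N$
for a constant $e_0>0$. Letting $\beta\to\infty$ in (\ref{eq:conc}) shows
that typically $E_0\le-e_0N$.

The same count shows that ground states are not rigid. By (\ref{eq:ann})
at a small fixed $\beta$, a given conformation has $\Ham\le-e_0N$ with
probability at most $\exp[-N(\beta e_0-C\beta^{3/2})]\le e^{-N/C}$. Now
enlarge the constant $\ell$ until this outweighs (\ref{eq:rigid}). For
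typical sequences, no rigid conformation then has energy as low as
$-e_0N$.

Take a ground state, with charge pattern $\sigma$, and select an
alternative filling in each flexible box. Substituting it changes $\sigma$
by a bounded pattern of total charge zero. Such a pattern is the lattice
divergence of a bounded flow within the box. Since the symbol of $V$ is at
most $C/k^2$, the change $v$ caused by any $j$ substitutions satisfies
$v\cdot Vv\le Cj$. Make the substitutions independently with probability
$p$. The mean of $v\cdot Vv$ is then at most $CpN$. The mean of $v$ is $p$
times the change caused by all substitutions, and
$\sigma\cdot V\sigma=2(E_0+N)\le2N$. By Cauchy--Schwarz, the mean of
$\sigma\cdot Vv$ is also at most $CpN$. The Gibbs principle gives
\begin{equation}
\ln Z+\beta E_0\ge Np\left[\ell^{-4}\ln(1/p)-C\beta\right].
\end{equation}
Choosing $\ln(1/p)=\ell^4(1+C\beta)$ proves (\ref{eq:nofreeze}). In
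particular, the entropy per monomer is at least $e^{-C(1+\beta)}$, and a
bounded number of conformations can dominate only when $T\le C/\ln N$.

We close with the scope of these results and their bearing on proteins.
The screening law is unconditional for trails. For nearest neighbor walks
we have proved the upper bound (\ref{eq:ann}), but we have not verified
the hypothesis of the matching lower bound (\ref{eq:crit}). The exponents
in (\ref{eq:DH}) have not been optimized. The absence of an entropy crisis
is unconditional for both ensembles, although it does not exclude a glass
transition into states that retain local entropy. Finally, $1/\ln N$
decreases slowly, so chains of protein size may still settle into a few
conformations at appreciable temperatures. For random compact PAs, such
freezing is an effect of finite length.

\end{document}
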